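\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Sep}{\mathrm{Sep}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cM}{\mathcal{M}}

\title{Separability of Permutation-Invariant Qubit States:\\ An Almost Polynomial Algorithm and a Nearly Tight Lower Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

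\begin{document}
\maketitle

\begin{abstract}
We study the separability problem for permutation-invariant states of $n$ qubits. These states have $O(n^3)$ parameters, and they describe everything that collective measurements reveal about a spin ensemble. We compute the trace distance from such a state to the fully separable states, within an additive error $\eps$, in time $\poly(n)\cdot(1/\eps)^{O(\log(1/\eps))}$. For $\eps\ge1/\poly(n)$ the time drops to $\poly(n)\cdot(1/\eps)^{O(\log\log(1/\eps))}$. To our knowledge, all previously published algorithms with a guarantee for every such state need time exponential in $n$, even for constant $\eps$.

Under the Exponential Time Hypothesis, the first bound is optimal up to a factor $\poly(\log\log(1/\eps))$ in the exponent. In particular, there is then no fully polynomial approximation scheme. The same reduction shows that exact separability of permutation-invariant qubit states is NP-hard.

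The algorithm rests on a structural theorem: every symmetrized product state is $\eps$-close in trace norm to one with $O(\log^2(1/\eps))$ distinct factors, whose multiplicities come from a short explicit list. The number of factors is also nearly optimal.
\end{abstract}

\section{Introduction}

A state of $n$ qubits is \emph{permutation-invariant} (PI) if relabeling the qubits does not change it. Examples include GHZ and Dicke states, their images under identical local noise, and thermal states of collective spin models. The class matters even when the true state has no symmetry. An experiment that cannot address individual particles sees only the average of its state over all permutations, and if this average is entangled then so is the state. The average can be reconstructed from $O(n^2)$ measurement settings~\cite{TWG10}.

Thus a PI state can be measured and stored at polynomial cost. This paper asks what it costs to find out whether the state is entangled, and by how much.

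\medskip
\noindent{\bf The Separability Problem.}
A state is \emph{(fully) separable} if it is a mixture of products of single-qubit states, and \emph{entangled} otherwise. There are two standard computational tasks. The first is to compute the distance from a given state to the separable states. The second is to compute the largest expectation of a given observable on separable states. This is the threshold that an experiment has to exceed in order to certify entanglement with that observable.

\medskip
\noindent{\bf Discussion.}
PI states should be distinguished from the smaller class of states supported on the symmetric subspace. A separable state in that class is a mixture of states $\psi^{\otimes n}$, so separability is a moment problem on a single sphere~\cite{BBG17}. A separable PI state is a mixture of symmetrized products whose $n$ factors may all differ. The symmetry therefore shortens the input but leaves a non-convex search over $n$ points of the Bloch sphere. The search is understood when only one- and two-body averages are involved~\cite{TKGB07,BB19}. Its complexity for general PI states and observables has remained open.

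\subsection{Preliminaries.}\label{sec:prelim}
We take $\eps$ to be below a small absolute constant, and write
\[
L=\ln(1/\eps),\qquad R=L+\frac{L^2}{\log(n+L)} .
\]
Running times omit a polynomial factor in the bit length of the input.

\smallskip
\noindent{\bf Symmetrized Product States.}
Let $\vec\sigma$ be the vector of Pauli matrices. A point $v=(x,y,z)$ of the unit sphere $S^2$ defines the pure state $\psi_v=(I+v\cdot\vec\sigma)/2$. A \emph{configuration} is a multiset $\bv=\{v_1,\dots,v_n\}$ in $S^2$. Its state is
$\rho_\bv=\Sym(\psi_{v_1}\otimes\dots\otimes\psi_{v_n})$,
where $\Sym$ averages over all permutations of the qubits. The set $\Sep$ of separable PI states is the convex hull of the $\rho_\bv$. For a PI state $\rho$ and a PI Hermitian operator $W$, put
\[
\dist(\rho)=\min_{\tau\in\Sep}\|\rho-\tau\|_1,\qquad h(W)=\max_{\bv}\ \tr(W\rho_\bv).
\]
The map $\Sym$ preserves separability and contracts the trace norm. Hence neither quantity changes if we allow separable states that are not PI. Contraction also gives
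\begin{equation}\label{eq:glue}
\|\rho_{\bv\cup\bw}-\rho_{\bv'\cup\bw}\|_1\le\|\rho_\bv-\rho_{\bv'}\|_1\qquad\text{whenever }|\bv|=|\bv'|.
\end{equation}

\smallskip
\noindent{\bf Block Form.}
By Schur--Weyl duality, $(\C^2)^{\otimes n}=\bigoplus_j\C^{2j+1}\otimes\C^{d_j}$, where $j=n/2,n/2-1,\dots$ is the total spin. We write PI states as $\bigoplus_j\rho_j\otimes I/d_j$ and PI observables as $\bigoplus_jW_j\otimes I$. Then $\tr(W\rho)=\sum_j\tr(W_j\rho_j)$, $\|\rho-\tau\|_1=\sum_j\|\rho_j-\tau_j\|_1$ and $\|W\|=\max_j\|W_j\|$. Inputs are given by their blocks. For a $2\times2$ matrix $M$, the operator $M^{\otimes n}$ acts on $\C^{2j+1}$ as $\det(M)^{n/2-j}$ times the $2j$-th symmetric power of $M$. By comparing coefficients, one can convert between blocks and symmetrized Pauli strings, to $b$ bits, in time $\poly(n,b)$.

\smallskip
\noindent{\bf Fourier Transform.}
For $U\in SU(2)$, let $\widehat\rho(U)=\tr(\rho\,U^{\otimes n})$. By Schur orthogonality, the Haar average of $|\widehat\rho-\widehat\tau|^2$ is $\sum_j\|\rho_j-\tau_j\|_2^2/(2j+1)$. Cauchy--Schwarz then gives
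\begin{equation}\label{eq:fourier}
\|\rho-\tau\|_1\le(n+1)^{3/2}\max_U|\widehat\rho(U)-\widehat\tau(U)| .
\end{equation}

\subsection{Our Results and Comparison to Prior Work.}
Our algorithm solves both tasks.

\begin{theorem}[Computing the Distance to Separability]\label{thm:alg}
There are deterministic algorithms that run in time $\poly(n)\cdot L^{O(R)}$ and do the following.
\begin{enumerate}
\item[(i)] Given a PI observable $W$ with $\|W\|\le1$, output a configuration $\bv$ with $\tr(W\rho_\bv)\ge h(W)-\eps$.
\item[(ii)] Given a PI state $\rho$, output an explicit mixture $\tau\in\Sep$ and a PI observable $W$ with $\|W\|\le1$ such that $\|\rho-\tau\|_1\le\tr(W\rho)-h(W)+\eps$.
\end{enumerate}
The running time is always at most $\poly(n)\cdot(1/\eps)^{O(\log(1/\eps))}$. If $\eps\ge n^{-c}$ for a constant $c$, it is $\poly(n)\cdot(1/\eps)^{O(\log\log(1/\eps))}$.
\end{theorem}

Since $\tr(W\rho)-h(W)\le\dist(\rho)\le\|\rho-\tau\|_1$, part (ii) determines $\dist(\rho)$ within $\eps$. It also supplies a nearly closest separable state and a nearly optimal entanglement witness.

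A net over product states gives time $2^{O(n\log(n/\eps))}$. Bernasconi and Malavolta~\cite{BM26} recently solved multipartite separability at constant Frobenius distance in time polynomial in the Hilbert space dimension, which here is $2^{O_\eps(n)}$. The published methods that exploit permutation invariance are faster but incomplete. The optimal spin squeezing inequalities~\cite{TKGB07} and their relatives~\cite{BB19,MLF22} use only first and second moments. The polynomial-size semidefinite program of Novo, Moroder and G\"uhne~\cite{NMG13} is a sufficient test for genuine multipartite entanglement. Closest to our setting, Math\'e, Usui, G\"uhne and Vitagliano~\cite{MUGV25} bound distances from PI states to the fully separable set. They use spin squeezing from below and a numerical search, which reaches about ten qubits, from above.

The main ingredient of Theorem~\ref{thm:alg} is the following statement. Theorem~\ref{thm:struct} gives a stronger form.

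\begin{theorem}[Few Distinct Factors]\label{thm:few}
Every separable PI state of $n$ qubits is within $\eps$ in trace norm of a mixture of states $\rho_\bv$ in which each $\bv$ has $O(R)=O(L^2/\log L)$ distinct points.
\end{theorem}

Our last result shows that the general bound in Theorem~\ref{thm:alg}, which is $\poly(n)\cdot2^{O(L^2)}$, has essentially the right exponent. The Exponential Time Hypothesis (ETH) states that, for some $c>0$, 3-SAT on $N$ variables cannot be solved in time $O(2^{cN})$.

\begin{theorem}[Lower Bound]\label{thm:lb}
Under ETH, neither $\dist(\rho)$ nor $h(W)$, for $\|W\|\le1$, can be approximated within $\eps$ in time $\poly(n)\cdot2^{o(L^2/\log^4L)}$. Moreover, deciding whether a PI state of qubits, given in block form, is separable is NP-hard under Turing reductions.
\end{theorem}

The known NP-hardness results for bipartite separability~\cite{Gur03,Gha10} use two parties of growing dimension, and do not apply to this setting.

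\medskip
\noindent{\bf Remark.}
The proof of Theorem~\ref{thm:lb} also shows, unconditionally, that Theorem~\ref{thm:few} needs $\Omega(L^2/\log^4L)$ distinct points for suitable $n$.

\subsection{Techniques.}
The state $\rho_\bv$ is a function of the moments $\sum_ig(v_i)$, for polynomials $g$. We show that few moments matter, and that these can be matched with few distinct points.

The first step removes the dependence on $n$. Within a small region of the sphere, we expand $\rho_\bv$ around a tensor power of the mean state. In a suitably weighted norm the terms decay geometrically, at a rate independent of $n$. This lets us collapse all but $O(1/\eps^2)$ of the points to $O(1)$ locations. The expansion is a noncommutative version of those of Roos~\cite{Roo10} and of Han and Niles-Weed~\cite{HN24}, and the norm is one of the quantum $\chi^2$ norms of~\cite{TKR10}.

The remaining points are handled through the Fourier transform on $SU(2)$. The transform is negligible outside a thin tube around a circle in the group, so moments of high degree matter in only one direction of $\R^3$. This is the source of the faster bound for large $n$. Here we use two techniques that Diakonikolas, Kane and Stewart~\cite{DKS16} developed for Poisson binomial distributions. One is to group parameters on a doubly exponential scale, so that larger groups need fewer moments. The other is to enumerate multiplicities and solve a low-degree polynomial system for the distinct parameters.

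For the lower bound, we show that PI observables can enforce prescribed moments up to degree $K$. Once these are fixed, moments up to degree $2K$ are observable too. We use them to confine the points to an arrangement of $K$ circles. A point near the crossing of two circles must then choose one of them, which gives $\widetilde\Omega(K^2)$ Boolean variables. Each of $\widetilde\Omega(K)$ circles imposes a linear equation on these variables, with coefficients of $\widetilde\Omega(K)$ bits that we may choose. The whole construction needs only $O(K\log K)$ bits of accuracy.

\subsection{Related Work.}
For pure states in the symmetric subspace, Friedland and Wang~\cite{FW16} compute the best product approximation in polynomial time. Daskalakis and Papadimitriou~\cite{DP15} use moment matching to cover sums of independent bits. The principle that symmetric polynomial problems have solutions with few distinct coordinates is due to Timofte~\cite{Tim03} and Riener~\cite{Rie12}. G\"orlach, Riener and Wei{\ss}er~\cite{GRW16} extended it to vector variables, and Lemma~\ref{lem:points} is a trigonometric variant of their critical point argument. Such principles give bounds in terms of the degree. They do not apply directly to $\tr(W\rho_\bv)$, which can have degree $n$.

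\subsection{Organization.}
Section~\ref{sec:struct} contains the structural theorem, Section~\ref{sec:alg} the algorithm, and Section~\ref{sec:lb} the lower bound. Section~\ref{sec:concl} lists what remains open. Four auxiliary lemmas are proved in the appendices.

\section{Main Structural Result}\label{sec:struct}

By convexity, Theorem~\ref{thm:few} follows from the next theorem.

\begin{theorem}\label{thm:struct}
Given $n$ and $\eps$, one can list in time $\poly(n)L^{O(R)}$ a set $\cM$ of vectors $(m_1,\dots,m_r)$ of positive integers, each with $r=O(R)$ and $\sum_sm_s=n$, such that the following holds. For every configuration $\bv$ of $n$ points there are $(m_1,\dots,m_r)\in\cM$ and $w_1,\dots,w_r\in S^2$ for which the configuration $\bw$ with $m_s$ copies of each $w_s$ satisfies $\|\rho_\bv-\rho_\bw\|_1\le\eps$.
\end{theorem}

We begin with exact moment matching. A \emph{zone} is a set $\{v\in S^2:z_1\le z\le z_2\}$.

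\begin{lemma}\label{lem:points}
Let $1\le J\le N$ be integers. Every configuration in a zone can be replaced by one of the same size, in the same zone, with $O(NJ)$ distinct points, so that the sums of $x^ay^bz^c$ over the points are unchanged for all $a+b\le J$ and $c\le N$.
\end{lemma}

\begin{proof}
In spherical coordinates the zone is parametrized by a cylinder $[\theta_1,\theta_2]\times\R/2\pi\mathbb Z$. The listed monomials $g_s$ are trigonometric polynomials of degree at most $2N$ in $\theta$ and at most $J$ in $\varphi$. Let $\mu_s$ be their sums. Put $P=6N$, $Q=3J$ and $g_0=\cos P\theta+\cos Q\varphi$. For $\Lambda>0$, choose points $v_i$ on the cylinder that minimize
\[
\sum_ig_0(v_i)+\Lambda\sum_s\Big(\sum_ig_s(v_i)-\mu_s\Big)^2 .
\]
There is a single function $H=g_0+\sum_s\lambda_sg_s$ such that $\partial_\varphi H=0$ at every $v_i$, and $\partial_\theta H=0$ at every interior $v_i$. Each boundary circle therefore carries at most $2Q$ distinct points.

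For the interior, put $X=e^{i\theta}$ and $Y=e^{i\varphi}$, and give $X^aY^b$ the weight $|a|/P+|b|/Q$. On the critical set of $H$, both $X^P-X^{-P}$ and $Y^Q-Y^{-Q}$ equal combinations of monomials of weight at most $2/3$. On that set, a monomial with $|a|>P$ or $|b|>Q$ is thus a combination of monomials of smaller weight. So Laurent polynomials restricted to the critical set span a space of dimension at most $(2P+1)(2Q+1)$. They interpolate any function on a finite set, so the critical set has at most this many points.

As $\Lambda\to\infty$, the sum of squares tends to zero at the minimizers. Any limit point of the minimizers has the required properties.
\end{proof}

Next we set up the expansion. Let $\omega$ be a full-rank state of one qubit, and give the Hermitian matrices the inner product $\langle X,Y\rangle_\omega=\tr(X\omega^{-1/2}Y\omega^{-1/2})$. Since $\langle X,\omega\rangle_\omega=\tr X$, there is an orthonormal basis $\omega,E_1,E_2,E_3$ with traceless $E_1,E_2,E_3$. For a configuration $\bv$ of $m$ points, define vectors $a_i\in\R^3$, which depend affinely on $v_i$, by
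$\psi_{v_i}=\omega+\sqrt m\sum_{t=1}^3a_{i,t}E_t$.
Taking norms gives
\begin{equation}\label{eq:anorm}
1+m|a_i|^2=\big(\tr(\psi_{v_i}\omega^{-1/2})\big)^2 .
\end{equation}
The \emph{spread} of $\bv$ around $\omega$ is $\max\{|\sum_ia_i|,\ \sum_i|a_i|^2\}$. For a multi-index $\alpha$, let $e_\alpha(\bv)$ be the coefficient of $u^\alpha$ in $\Phi(u)=\prod_i(1+u\cdot a_i)$. Multiplying out the tensor product gives
\begin{equation}\label{eq:expand}
\rho_\bv=\sum_{|\alpha|\le m}e_\alpha(\bv)\,T_\alpha,\qquad
T_\alpha=m^{|\alpha|/2}\Sym\big(E_1^{\otimes\alpha_1}\otimes E_2^{\otimes\alpha_2}\otimes E_3^{\otimes\alpha_3}\otimes\omega^{\otimes(m-|\alpha|)}\big).
\end{equation}

\begin{lemma}\label{lem:expand}
Suppose that $\bv$ has spread at most $1/100$ around $\omega$.
\begin{enumerate}
\item[(i)] The terms of \eqref{eq:expand} with $|\alpha|>D$ have total trace norm $O(2^{-D})$.
\item[(ii)] For every $\gamma\in(0,1)$ there is a configuration $\bv'$ with $\|\rho_\bv-\rho_{\bv'}\|_1=O(\gamma)$ that has $O(1)$ distinct points after at most $\gamma^{-2}$ points are removed.
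\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega=\omega^{\otimes m}$. H\"older's inequality gives $\|X\|_1\le\|\Omega^{-1/4}X\Omega^{-1/4}\|_2$, and the right side is the norm of the product inner product. If $|\alpha|=k\ge1$, then $m^{-k/2}T_\alpha$ is an average of at least $\binom mk$ orthonormal vectors. Hence $\|T_\alpha\|_1^2\le m^k/\binom mk\le k^k$.

On the torus $|u_1|=|u_2|=|u_3|=4\sqrt k$ we have $|u|^2=48k$. Since $|1+w|\le\exp(\operatorname{Re}w+|w|^2/2)$ for all complex $w$, on this torus
\[
|\Phi(u)|\le\exp\big(|u|/100+|u|^2/200\big)\le e^{0.31k}.
\]
Cauchy's estimate yields $|e_\alpha|\,\|T_\alpha\|_1\le(e^{0.31}/4)^k\le0.35^k$. There are $\binom{k+2}2$ indices of order $k$, and (i) follows.

For (ii), call a point \emph{light} if $|a_i|\le\gamma$. At most $\gamma^{-2}$ points are not light. By \eqref{eq:anorm}, the possible light points form a zone around the axis of $\omega$. Apply Lemma~\ref{lem:points} to the light points with $N=J=2$. The sums of all polynomials of degree at most two in the $a_i$ are preserved, and so is the spread. Let $\bv'$ be the result and $\Phi'$ its polynomial.

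If $k^{3/2}\gamma$ is below a small constant, we may expand the logarithms of the light factors on the torus above. The linear and quadratic terms cancel, so $\Phi'/\Phi=\exp(O(k^{3/2}\gamma))$. Cauchy's estimate gives
\[
|e_\alpha(\bv)-e_\alpha(\bv')|\,\|T_\alpha\|_1=O(k^{3/2}\gamma)\cdot0.35^k .
\]
For larger $k$, the same bound follows by estimating the two coefficients separately. Summing over $\alpha$ proves (ii).
\end{proof}

Small regions of the sphere have small spread. The following lemma is proved in Appendix~\ref{app:struct}.

\begin{lemma}\label{lem:ref}
There are an absolute constant $\delta_0>0$ and a set $\Sigma$ of full-rank states, computable in time $\poly(n)$, such that every configuration of at most $n$ points and diameter at most $\delta_0$ has spread at most $1/200$ around some $\omega\in\Sigma$.
\end{lemma}

It remains to treat configurations of $\poly(1/\eps)$ points.

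\begin{lemma}\label{lem:scales}
Let $L^{3/2}<m\le\eps^{-3}$ and $R'=L^2/\log m$. For configurations of $m$ points, the conclusion of Theorem~\ref{thm:struct} holds with error $\eps/2$ and an explicit list of $L^{O(R')}$ vectors of length $O(R')$.
\end{lemma}

\begin{proof}
By \eqref{eq:fourier}, it suffices to preserve the Fourier transform within $2\eta$, where $\eta=\eps(m+1)^{-3/2}/4=e^{-O(L)}$. Write $U=\beta_0I+i\beta\cdot\vec\sigma$ with $\beta_0^2+|\beta|^2=1$. Then
\[
\widehat{\rho_\bv}(U)=\prod_l(\beta_0+i\beta\cdot v_l),\qquad|\widehat{\rho_\bv}(U)|^2\le\exp(-\beta^{\mathsf T}G\beta),\qquad G=mI-\sum_lv_lv_l^{\mathsf T}.
\]
Choose coordinates in which $G$ is diagonal and $V=G_{zz}$ is its least eigenvalue. Then $V\le m$, and the other two eigenvalues are at least $m/2$. Our replacements will preserve $G$. So, for a large constant $C$, both transforms are at most $\eta$ in modulus unless
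\[
|\beta_z|\le b:=\min\{1,\sqrt{CL/V}\},\qquad|(\beta_x,\beta_y)|\le\sqrt{CL/m}\le\min\{b,m^{-1/7}\}.
\]
(If $V=0$, take $b=1$.) We consider only such $U$ from now on.

\emph{The groups.} For a point $v$ put $p=1-|z|$, so that $\sum_lp_l\le V\le CL/b^2$. Let $B_j=2^{-2^j}$, and let $j^*$ be the least integer with $2^{j^*}\ge L$. A point with $bp>B_j$ has $p>B_j$ and forces $b>B_j$. There are therefore at most $CL/B_j^3$ such points.

We leave the $O(L)$ points with $bp>B_3$ unchanged. In each hemisphere, group $j$ consists of the points with $B_{j+1}<bp\le B_j$ for $3\le j<j^*$, and group $j^*$ of those with $bp\le B_{j^*}$. Points on the equator count as northern. Group $j$ has at most $L\cdot2^{O(2^j)}$ points; for $j=j^*$ this follows from $m\le e^{3L}$.

Apply Lemma~\ref{lem:points} to group $j$, in the zone $bp\le B_j$ of its closed hemisphere, with
\[
N_j=\lceil C'L/2^j\rceil,\qquad J_j=\min\{N_j,\lceil C'L/\log m\rceil\}.
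\]
Here $C'$ is a large constant. In particular $J_j\ge2$, so $G$ is preserved.

\emph{The error.} Put $\zeta=\beta_0\pm i\beta_z$, with the sign of the hemisphere, and note that $|\zeta|\ge1/2$. A point of the zone contributes the factor $\zeta(1+\xi_1+\xi_2)$, where $\xi_1=\mp i\beta_zp/\zeta$ and $\xi_2=i(\beta_xx+\beta_yy)/\zeta$. Since $x^2+y^2\le2p$,
\[
|\xi_1|\le2B_j,\qquad|\xi_2|\le\min\{3\sqrt{B_j},\,2m^{-1/7}\}.
\]
In the series of $\log(1+\xi_1+\xi_2)$, the coefficient of $\xi_1^c\xi_2^a$ is at most $2^{a+c}$ in absolute value. The terms with $c\le N_j$ and $a\le J_j$ have the same sum over the group before and after the replacement. For each point, the other terms add up to
\[
O\Big((4B_j)^{N_j}+\min\{6\sqrt{B_j},\,4m^{-1/7}\}^{J_j}\Big)=e^{-\Omega(C'L)}.
\]
So the transform changes by a factor $\exp(O(m)e^{-\Omega(C'L)})$. This is within $\eta$ of $1$ when $C'$ is large.

\emph{The count.} Group $j$ now has $O(N_jJ_j)=O(R'/2^j)$ distinct points. As $L=O(R')$, there are $O(R')$ distinct points in total. We list the unchanged points with multiplicity one, and list all possible multiplicities within each group. This list does not depend on $\bv$, and the logarithm of its length is at most
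\[
O(L)+\sum_{j=3}^{j^*}O(R'/2^j)\cdot O(\log L+2^j)=O(R'\log L).\qedhere
\]
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:struct}}]
If $n\le L^{3/2}$, then $n=O(R)$ and the all-ones vector suffices. Otherwise, partition $S^2$ into $c_0=O(1)$ cells of diameter at most $\delta_0$. Apply Lemmas~\ref{lem:ref} and~\ref{lem:expand}(ii) to the points in each cell, with $\gamma$ a small constant multiple of $\eps$. By \eqref{eq:glue}, the state changes by at most $\eps/2$. All but $O(\eps^{-2})$ points now lie at $O(1)$ locations.

Select $m=\min\{n,\lfloor\eps^{-3}\rfloor\}$ points, including all the exceptional ones, and apply Lemma~\ref{lem:scales} to them. This costs another $\eps/2$, and $R'=O(R)$. The unselected points lie at $O(1)$ locations, so there are $\poly(n)$ choices for their multiplicities.
\end{proof}

\section{The Algorithm}\label{sec:alg}

By Theorem~\ref{thm:struct}, it suffices to optimize over $O(R)$ real variables. By Lemma~\ref{lem:expand}(i), the objective can be replaced by a polynomial of degree $O(L)$. We solve the resulting problems with the following result.

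\begin{theorem}[Renegar~\cite{Ren92}]\label{thm:ren}
Consider $s$ polynomial equations and inequalities of degree at most $d\ge2$ in $k$ variables, with rational coefficients of at most $b$ bits. In time $(sd)^{O(k)}\poly(b,\log(1/\eta))$, one can decide whether they have a solution in $[-1,1]^k$ and, if so, output a point within $\eta$ of a solution.
\end{theorem}

\noindent\fbox{\parbox{0.97\linewidth}{
{\bf Algorithm} {\tt Best-Product-State}\\
Input: a PI observable $W$ with $\|W\|\le1$, and $\eps>0$.
\begin{enumerate}
\item Enumerate all $(m_1,\dots,m_r)\in\cM$, all partitions of $\{1,\dots,r\}$ into at most $c_0$ classes, and all choices of a state $\omega_c\in\Sigma$ for each class $c$.
\item For each choice, take variables $w_1,\dots,w_r\in S^2$. Let $\bw_c$ consist of $m_s$ copies of $w_s$ for each $s$ in class $c$. Let $\widetilde\rho_c$ be the expansion \eqref{eq:expand} of $\rho_{\bw_c}$ around $\omega_c$, truncated at order $\lceil2L\rceil$.
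\item Maximize $\tr\big(W\Sym(\bigotimes_c\widetilde\rho_c)\big)$ within $\eps$, subject to each $\bw_c$ having spread at most $1/150$ around $\omega_c$. Use binary search and Theorem~\ref{thm:ren}.
\item Return the solution of largest value, with each point computed within $\eps/n$.
\end{enumerate}}}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:alg}}]
It suffices to achieve error $O(\eps)$.

(i) At every feasible point of Step 3, Lemma~\ref{lem:expand}(i) gives $\|\widetilde\rho_c-\rho_{\bw_c}\|_1=O(\eps)$. There are $O(1)$ classes, so the objective is within $O(\eps)$ of $\tr(W\rho_\bw)$. By Theorem~\ref{thm:struct}, some configuration with multiplicities in $\cM$ has value at least $h(W)-\eps$. If we divide its points according to the cells, Lemma~\ref{lem:ref} shows that it is feasible for one of the choices. The output therefore has value $h(W)-O(\eps)$.

Step 1 makes $\poly(n)L^{O(R)}$ choices. Each system has $O(R)$ variables, $O(R)$ constraints and degree $O(L)$, and $R=O(L^2)$. Symmetrized tensor products multiply like polynomials in four commuting variables, one for each of $I,\sigma_x,\sigma_y,\sigma_z$. So the coefficients can be computed to $\poly(n,L)$ bits in time $\poly(n)L^{O(R)}$. Rounding at this precision is harmless, because $1/200<1/150<1/100$. Theorem~\ref{thm:ren} gives the claimed time.

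(ii) We use online gradient ascent~\cite{Zin03} in the Euclidean space of block tuples. The set $\mathcal B=\{W:\|W\|\le1\}$ has radius at most $n+1$ there, and a difference of two states has norm at most $2$. Let $T=\lceil4(n+1)^2/\eps^2\rceil$ and $W^{(1)}=0$. In round $t$, let $\tau^{(t)}$ be the state that part (i) returns for $W^{(t)}$. Let $W^{(t+1)}$ be the projection onto $\mathcal B$ of $W^{(t)}+\frac{n+1}{2\sqrt T}(\rho-\tau^{(t)})$, which is obtained by clipping eigenvalues. Telescoping the squared distance to any $W\in\mathcal B$ gives
\[
\frac1T\sum_t\tr\big((W-W^{(t)})(\rho-\tau^{(t)})\big)\le\frac{2(n+1)}{\sqrt T}\le\eps .
\]
Let $\tau$ be the average of the $\tau^{(t)}$. Maximizing over $W$, we obtain
\[
\|\rho-\tau\|_1\le\max_t\ \tr\big(W^{(t)}(\rho-\tau^{(t)})\big)+\eps .
\]
We output $\tau$ and the maximizing $W^{(t)}$, which satisfies $\tr(W^{(t)}\tau^{(t)})\ge h(W^{(t)})-\eps$. Each round needs only accuracy $\poly(\eps/n)$.

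Finally, $R\log L=O(L^2)$ always, and $R=O(L)$ when $\eps\ge n^{-c}$.
\end{proof}

\section{The Lower Bound}\label{sec:lb}

We reduce from the following problem, which we call \textsc{Orientation}. The input consists of nonzero integers $w_{cd}$ and $t_c$, for distinct $c,d\in\{1,\dots,A\}$. The task is to give each pair $\{c,d\}$ to one of its two members so that
\begin{equation}\label{eq:orient}
\sum_{d:\ \{c,d\}\text{ is given to }c}w_{cd}=t_c\qquad\text{for every }c .
\end{equation}

\begin{lemma}\label{lem:orient}
\textsc{Orientation} with integers of absolute value $2^{O(A)}$ is NP-hard, and under ETH it cannot be solved in time $2^{o(A^2)}$.
\end{lemma}

The proof is in Appendix~\ref{app:orient}. Most of this section is devoted to the next reduction.

\begin{proposition}\label{prop:red}
An instance as in Lemma~\ref{lem:orient} can be converted in polynomial time into a PI observable $W$ on $\poly(A)$ qubits, with $\|W\|\le1$, such that an approximation of $h(W)$ within $2^{-O(A\log^2A)}$ decides the instance.
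\end{proposition}

We may assume that $A$ is large. Let $B=\lceil C_0A\log A\rceil$ for a large constant $C_0$, and let $K=A+B+1$. We write $X\lesssim Y$ or $X=O^*(Y)$ when $|X|\le2^{O(K\log K)}Y$. Put
\[
\delta=2^{-\lceil C_1K\log K\rceil}.
\]
The constant $C_1$ is chosen last, and the constants hidden in $\lesssim$ do not depend on it. Thus any fixed positive power of $\delta$ outweighs a factor $O^*(1)$.

Let $\cP_D$ be the space of real polynomials of degree at most $D$, restricted to $S^2$, with the supremum norm. If $D=O(K)$ and $\|g\|\lesssim1$, then the first and second derivatives of $g$ are $O^*(1)$, by Bernstein's inequality. Expanding in spherical harmonics shows that $g$ is also a combination of monomials of degree at most $D$ with coefficients $O^*(1)$.

\subsection{Observables for Moments.}
We will fix a \emph{base configuration} $\bb=\{b_1,\dots,b_n\}$ with $n=O(K^2)$. For a configuration $\bv$ of the same size, define
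\[
\nu(g)=\sum_ig(v_i)-\sum_ig(b_i),\qquad\|\nu\|_D=\max\{|\nu(g)|:g\in\cP_D,\ \|g\|\le1\}.
\]
A function of $\bv$ is \emph{observable} if it equals $\tr(W\rho_\bv)$ for a PI Hermitian $W$ with $\|W\|\lesssim1$.

\begin{lemma}\label{lem:obs}
\begin{enumerate}
\item[(i)] For every $g\in\cP_{2K}$ with $\|g\|\lesssim1$, there is an observable function $\cL_g=\nu(g)+O^*(\|\nu\|_K)$.
\item[(ii)] For $D\in\{K,3K\}$, there is an observable function $\cW_D\ge0$ with $\|\nu\|_D^2\lesssim\cW_D\lesssim\|\nu\|_D^2$.
\end{enumerate}
The operators can be computed to $\poly(K)$ bits in polynomial time.
\end{lemma}

\begin{proof}
Consider the power series in $u=(u_1,u_2,u_3)$
\begin{equation}\label{eq:gen}
\frac{\tr\big(\rho_\bv(I+u\cdot\vec\sigma)^{\otimes n}\big)}{\prod_i(1+u\cdot b_i)}
=\exp\Big(\sum_{k\ge1}\phi_k(u)\Big),\qquad\phi_k(u)=\frac{(-1)^{k-1}}k\,\nu\big((u\cdot v)^k\big).
\end{equation}
The operator $(I+u\cdot\vec\sigma)^{\otimes n}/\prod_i(1+u\cdot b_i)$ has norm $O(1)$ on the polydisc of radius $1/(6n)$. By Cauchy's estimate, every coefficient of order $O(K)$ in \eqref{eq:gen} is observable. These coefficients can be computed by power series division.

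(i) For $1\le k\le2K$, the part of \eqref{eq:gen} of degree $k$ is $\phi_k$ plus products of two or more of the $\phi_j$. Each product has a factor with $j\le K$, so their sum has coefficients $O^*(\|\nu\|_K)$. The coefficient of $u^\alpha$ in $\phi_k$ is $\pm\frac1k\binom k\alpha\nu(v^\alpha)$, and $\nu(1)=0$. Take the linear combination that corresponds to $g$.

(ii) Let $r=1/(1000nD^7)$. Define $\cW_D$ as the average, over the real sphere $|u|=r$, of the terms of degrees $1,\dots,2D$ in \eqref{eq:gen}:
\[
\cW_D=\sum_{s\ge1}\frac1{s!}\sum_{k_1+\dots+k_s\le2D}\operatorname{avg}(\phi_{k_1}\cdots\phi_{k_s}).
\]
Expand $t^k=\sum_lc_{kl}P_l(t)$ in Legendre polynomials, with $l\le k$ and $l\equiv k\pmod2$. We have $2^{-l}\le c_{ll}\le1$ and, for $k>l$, $(k-l)(k+l+1)c_{kl}=k(k-1)c_{k-2,l}$. Hence $0\le c_{kl}\le k^{(k-l)/2}c_{ll}$. The function $h_l(u)=\nu(P_l(u\cdot v/r))$ is a spherical harmonic of degree $l$, with $|h_l|\le2n$ and $h_0=0$. For $l\ge1$, put $y_l=(-1)^{l-1}r^lc_{ll}h_l/l$. For $k\le2D$ we obtain
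\[
\phi_k=\sum_{1\le l\le k}\gamma_{kl}\,y_l,\qquad0\le\gamma_{kl}\le1,\qquad\gamma_{ll}=1 .
\]
Let $Y=\max_{l\le D}\|y_l\|_\infty$, so that $Y\le2nr$.

The terms of $\cW_D$ with $s=1$ vanish. In a term with $s\ge2$, if one factor has degree above $D$, then the product of the others has degree below $D$. By orthogonality, we may therefore delete every $y_l$ with $l>D$. The terms with $s=2$ add up to
\[
\frac12\sum_{l\le D}\operatorname{avg}(y_l^2)\sum_{k+k'\le2D}\gamma_{kl}\gamma_{k'l}\ \ge\ \frac{Y^2}{6D},
\]
where we used $\|y_l\|_\infty^2\le(2l+1)\operatorname{avg}(y_l^2)$. For each $s\ge2$, the terms with $s$ factors add up to at most $(2D^2Y)^s/s!$ in absolute value. By the choice of $r$, those with $s\ge3$ contribute at most $Y^2/(12D)$. So $\cW_D\ge Y^2/(12D)$ and $\cW_D\lesssim Y^2$.

Finally, $Y\le\|\nu\|_D$. Conversely, the addition formula gives $\nu(g)=\sum_{l\le D}(2l+1)\operatorname{avg}(g(u/r)h_l(u))$ for $g\in\cP_D$, so $\|\nu\|_D\lesssim Y$.
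\end{proof}

\subsection{The Construction.}

\noindent{\bf Active circles.}
For $0\le c\le A$, put $s_c=(1+c/A)/10$ and $\ell_c=y-s_cx+s_c^2$. The circles $\Gamma_c=\{v\in S^2:\ell_c=0\}$ with $c\ge1$ are \emph{active}. On $\Gamma_c$ we have $|y|\le0.24$ and $\ell_d=(s_c-s_d)(x-s_c-s_d)$. Thus, for $c\neq d$, the functions $\ell_c$ and $\ell_d$ vanish together at exactly two points of $S^2$. These have $x=s_c+s_d$, $y=s_cs_d$ and $|z|>0.9$. The one with $z>0$ is the \emph{node} $q_{cd}=q_{dc}$. Note that $q_{c0}$ lies on only one active circle.

\smallskip
\noindent{\bf Auxiliary circles.}
Put $y_j=1/2+j/(4B)$ for $1\le j\le B$, and
\[
\ell_*=5/8+x/4-y,\qquad f=\ell_*\prod_{j=1}^B(y_j-y).
\]
The $B+1$ circles on which $f$ vanishes are \emph{auxiliary}. On every active circle, $8^{-B-1}\le f\le2$.

\smallskip
\noindent{\bf Critical points.}
For $c\ge1$, let $\lambda_c=\prod_{0\le d\le A,\,d\ne c}\ell_d$ and $F_c=f\lambda_c\in\cP_K$. The polynomial $F_c$ vanishes on every active or auxiliary circle other than $\Gamma_c$. The condition $\nu(F_c)=0$ will encode equation \eqref{eq:orient} for $c$.

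Parametrize $\Gamma_c$ by its angle $\theta$, and let primes denote derivatives in $\theta$. On $\Gamma_c$, the function $\lambda_c$ is a trigonometric polynomial of degree $A$. It has $2A$ simple zeros $\theta_j$, at mutual distances $\Omega(1/A)$, so it is a multiple of $\prod_j\sin((\theta-\theta_j)/2)$. Near these zeros $|y'|=\Theta(1)$, and hence $|f'/f|=\Theta(B)$. For $|\theta-\theta_j|=O(1/B)$,
\[
\frac{F_c'}{F_c}=\frac{f'}f+\frac1{\theta-\theta_j}+O(A\log A).
\]
If $C_0$ is large, this changes sign on one side of $\theta_j$. So $F_c'$ has a zero $\xi_{cj}$ at distance $\Theta(1/B)$ from $\theta_j$. The derivative of $F_c'/F_c$ is $-\Theta(B^2)$ at such distances, so $\xi_{cj}$ can be computed by bisection. We call the $\xi_{cj}$ \emph{critical points}, and also view them as points of $S^2$.

The nodes and the critical points are the \emph{sites}. The sites and the reflections of the nodes in the plane $z=0$ are the \emph{marked points}. Distinct marked points are $1/\poly(K)$ apart, and $|\ell_c(q)|\ge1/\poly(K)$ for a marked point $q\notin\Gamma_c$. In particular, $|F_c(\xi_{cj})|\gtrsim1$.

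\smallskip
\noindent{\bf The base configuration.}
The configuration $\bb$ has one point at each site, and $2K+1$ equally spaced points on each auxiliary circle.

\smallskip
\noindent{\bf The objective.}
Let $S_c(v)=\prod_{j=1}^{2A}(1-v\cdot\xi_{cj})$. On the sphere, $1-v\cdot\xi=|v-\xi|^2/2$, so $S_c$ is nonnegative and has a double zero at each $\xi_{cj}$. Put $w_{c0}=-t_c$. By Lagrange interpolation in $x$, choose $H_c\in\cP_A$ with $\|H_c\|\lesssim1$ such that $w_{cd}S_cH_c=f$ at $q_{cd}$, for every $d\in\{0,\dots,A\}\setminus\{c\}$. Let
\[
G=\sum_{c=1}^A\lambda_cS_cH_c .
\]
Only the $c$-th summand survives on $\Gamma_c$. At $q_{cd}$ we have $F_c=G=0$ and $F_c'=w_{cd}G'$ along $\Gamma_c$, so $|G'|\gtrsim1$ there. For $v\in\Gamma_c$, Taylor's theorem gives
\begin{align}
F_c(v)&=w_{cd}\,G(v)+O^*(|v-q_{cd}|^2),\label{eq:node}\\
F_c(v)&=F_c(\xi_{cj})+O^*(|v-\xi_{cj}|^2),\qquad G(v)=O^*(|v-\xi_{cj}|^2).\label{eq:crit}
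\end{align}
Define
\[
Q=\Big(f\prod_{c=1}^A\ell_c\Big)^2,\qquad U=f\cdot\big((G-\delta)^2-\delta^2\big).
\]
Since $\deg G\le4A$, both lie in $\cP_{2K}$. Both have norm $O^*(1)$ and vanish on $\bb$. The first keeps the points on the circles. The second rewards a point near a node for moving along either circle until $G=\delta$. Our objective and threshold are
\[
\Psi=\delta^{-100}\cW_K+\delta^{-40}\cL_Q+\cL_U+\delta^{1/2}\cW_{3K},\qquad\Psi_0=-\delta^2\sum_{\text{nodes }q}f(q).
\]

\subsection{Completeness.}
We use a quantitative form of Newton's method.

\begin{quote}
$(\ast)$ Let $\Phi$ be a smooth map from $\R^p$, $p=\poly(K)$, to a finite-dimensional normed space, with second derivatives $O^*(1)$. Suppose that every vector $y$ in that space equals $D\Phi(0)s$ for some $s$ with $|s|\lesssim\|y\|$. If $\|\Phi(0)\|\lesssim\delta$, then $\Phi$ has a zero $t$ with $|t|\lesssim\|\Phi(0)\|$.
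\end{quote}
To see this, start at $t=0$ and repeatedly subtract such a solution $s$ of $D\Phi(0)s=\Phi(t)$. Each step multiplies $\|\Phi(t)\|$ by $O^*(\delta)$.

The auxiliary circles serve to correct all moments other than those of multiples of $f$. The following lemma is proved in Appendix~\ref{app:aux}.

\begin{lemma}\label{lem:aux}
Let $\mu$ be a linear functional on $\cP_K$ of norm $O^*(\delta)$ that vanishes on the constants and on $f\cP_A$. The points of $\bb$ on the auxiliary circles can be moved along their circles, by $O^*(\delta)$ each, so that their sum of $g$ changes by exactly $-\mu(g)$ for every $g\in\cP_K$.
\end{lemma}

\begin{claim}\label{cl:yes}
If the instance has a solution, then $\Psi(\bv)\le\Psi_0+O^*(\delta^{5/2})$ for some $\bv$.
\end{claim}

\begin{proof}
Start from $\bb$. If $d=0$, or if the solution gives $\{c,d\}$ to $c$, move the point at $q_{cd}$ along $\Gamma_c$ by the angle $\delta/G'(q_{cd})$. It then has $G=\delta+O^*(\delta^2)$. Let $\nu_c$ be the part of $\nu$ caused by moves along $\Gamma_c$. We make further moves so that $\nu_c(fg)=0$ for every trigonometric polynomial $g$ of degree at most $A$ on $\Gamma_c$.

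A basis of these polynomials is given by $g_0=\lambda_c$ and $g_j=\lambda_c\cot((\theta-\theta_j)/2)$, $1\le j\le2A$. Indeed, there are $2A+1$ of them, and only $g_j$ is nonzero at $\theta_j$. Since $F_c'(\xi_{ck})=0$,
\[
(fg_0)'(\xi_{ck})=0,\qquad(fg_j)'(\xi_{ck})=-\frac{F_c(\xi_{ck})}{2\sin^2((\xi_{ck}-\theta_j)/2)}\quad(j\ge1).
\]
The matrix $\big(\sin^{-2}((\xi_{ck}-\theta_j)/2)\big)_{k,j}$ has diagonal entries $\Theta(B^2)$ and off-diagonal row sums $O(A^2)$. It is diagonally dominant, so the matrix $((fg_j)'(\xi_{ck}))_{k,j\ge1}$ has an inverse of norm $O^*(1)$. By $(\ast)$, we can move the points at the $\xi_{ck}$ by $O^*(\delta)$ so that $\nu_c(fg_j)=0$ for all $j\ge1$. By \eqref{eq:node}, \eqref{eq:crit} and \eqref{eq:orient}, the remaining moment is
\[
\nu_c(fg_0)=\delta\Big(\sum_{d:\ \{c,d\}\text{ is given to }c}w_{cd}-t_c\Big)+O^*(\delta^2)=O^*(\delta^2).
\]

Now let the point near $q_{c0}$ move as well, and consider all $2A+1$ moments. The Jacobian at the original sites is block triangular, and $|F_c'(q_{c0})|\gtrsim1$, so it has an inverse of norm $O^*(1)$. The Jacobian at the current positions differs from it by $O^*(\delta)$. A second application of $(\ast)$ makes all the moments zero, using moves of size $O^*(\delta^2)$.

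The functional $\sum_c\nu_c$ vanishes on the constants and on $f\cP_A$. Lemma~\ref{lem:aux} gives a configuration $\bv$ on the circles with $\|\nu\|_K=0$. For it, $\cW_K=0$, $\cL_Q=\nu(Q)=0$ and $\cL_U=\nu(U)$. The point near a node $q$ has $U=-\delta^2f(q)+O^*(\delta^3)$. A point near a critical point has $U=O^*(\delta^3)$, by \eqref{eq:crit}. Every point has moved by $O^*(\delta)$, so $\cW_{3K}\lesssim\delta^2$. The claim follows.
\end{proof}

\subsection{Soundness.}
We first show that the moments locate the points on the active circles.

\begin{claim}\label{cl:rigid}
Suppose that all points of $\bv$ lie on active or auxiliary circles, and that $\|\nu\|_{3K}\lesssim\delta^{3/4}$. Then the points on the active circles can be matched bijectively with the sites, so that each is within $O^*(\delta^{3/4})$ of its site.
\end{claim}

\begin{proof}
The polynomial $F_c^2S_c\in\cP_{3K}$ is nonnegative and vanishes on $\bb$. It is therefore $O^*(\delta^{3/4})$ at every point of $\bv$. On $\Gamma_c$ it is $\gtrsim$ the squared distance to the nearest marked point. So every point on an active circle is within $O^*(\delta^{3/8})$ of a marked point.

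For a marked point $q$, let $\chi_q$ be the multiple of
\[
f\cdot\prod_{c\ge1:\ q\notin\Gamma_c}\ell_c\cdot\prod_{q'}(1-v\cdot q')
\]
with $\chi_q(q)=1$. Here $q'$ runs over the other marked points on the one or two active circles through $q$. Then $\|\chi_q\|\lesssim1$ and $\deg\chi_q\le K+8A$. Also, $\chi_q$ vanishes at all other marked points and on the auxiliary circles. Up to $O^*(\delta^{3/8})$, the value $\nu(\chi_q)$ is the number of points of $\bv$ near $q$ minus the number of points of $\bb$ at $q$. These two integers must be equal, which gives the bijection.

Let $v^*$ be the point matched with the site $q$. Applying $\nu$ to the three coordinates of $\chi_q(v)^2(v-q)$ gives $v^*-q+O^*(\delta^{3/4})$. These coordinates lie in $\cP_{3K}$, so $|v^*-q|\lesssim\delta^{3/4}$.
\end{proof}

\begin{claim}\label{cl:no}
If $\Psi(\bv)\le\Psi_0+\delta^{9/4}$ for some $\bv$, then the instance has a solution.
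\end{claim}

\begin{proof}
Let $\kappa=\|\nu\|_K$. We have $\nu(Q)\ge0$, $\cW_{3K}\ge0$ and $\nu(U)=O^*(1)$. Lemma~\ref{lem:obs} gives $\delta^{-100}\kappa^2\lesssim\delta^{-40}\kappa+1$, so $\kappa\lesssim\delta^{50}$. It follows that
\[
\delta^{-40}\nu(Q)+\nu(U)+\delta^{1/2}\cW_{3K}\le\Psi_0+\delta^{9/4}+O^*(\delta^{10}).
\]
In particular, $|f\prod_{c\ge1}\ell_c|\lesssim\delta^{20}$ at every point of $\bv$.

At any point, all but at most four of these $K$ linear factors are $\Omega(K^{-2})$ in absolute value. Indeed, at most one of the $y_j-y$ can be smaller. At most two of the $\ell_c$ can be smaller, because $\ell_c$ is a monic quadratic in $s_c$. The fourth factor is $\ell_*$. So at each point of $\bv$, some factor is $O^*(\delta^5)$. All the planes are within $3/4$ of the origin, and hence the point is within $O^*(\delta^5)$ of a circle. Move every point onto such a circle. The new configuration satisfies
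\begin{equation}\label{eq:snapped}
\|\nu\|_K\lesssim\delta^5,\qquad\nu(U)+\delta^{1/2}\cW_{3K}\le\Psi_0+2\delta^{9/4}.
\end{equation}
On the circles $U\ge-2\delta^2$. Thus $\cW_{3K}\lesssim\delta^{3/2}$, and Claim~\ref{cl:rigid} applies.

By \eqref{eq:crit}, a point matched with a critical point has $G=O^*(\delta^{3/2})$, and so $U=O^*(\delta^{5/2})$. A point $v$ matched with a node $q$ has
\[
U(v)=f(v)(G(v)-\delta)^2-\delta^2f(q)+O^*(\delta^{11/4}).
\]
By \eqref{eq:snapped}, every point matched with a node has $G(v)=\delta+O^*(\delta^{9/8})$. In particular, it is not at the node. So for $c,d\ge1$, the point matched with $q_{cd}$ lies on exactly one of $\Gamma_c$ and $\Gamma_d$. Give the pair $\{c,d\}$ to that index. The point matched with $q_{c0}$ lies on $\Gamma_c$. Since $F_c$ vanishes on the other circles, \eqref{eq:node} and \eqref{eq:crit} give
\[
\nu(F_c)=\delta\Big(\sum_{d:\ \{c,d\}\text{ is given to }c}w_{cd}-t_c\Big)+O^*(\delta^{9/8}).
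\]
The left side is $O^*(\delta^5)$, so the integer in parentheses is zero.
\end{proof}

\begin{proof}[{\bf Proof of Proposition~\ref{prop:red}}]
By Lemma~\ref{lem:obs}, we have $-\delta^{101}\Psi(\bv)=\tr(W\rho_\bv)$ for a PI observable with $\|W\|\le1/2$. We can compute $W$ and $\Psi_0$ to $\poly(K)$ bits in polynomial time. By Claims~\ref{cl:yes} and~\ref{cl:no}, an approximation of $h(W)$ within $\delta^{104}=2^{-O(A\log^2A)}$ decides the instance.
\end{proof}

\noindent{\bf Remark.}
The state $\rho_\bb$ shows that Theorem~\ref{thm:few} is nearly tight. Let $\eps=\delta^{100}$. Any mixture within $\eps$ of $\rho_\bb$ has a component $\rho_\bv$ with $\cW_{3K}(\bv)\lesssim\delta^{100}$. Then $\|\nu\|_{3K}\lesssim\delta^{50}$ and $\nu(Q)\lesssim\delta^{50}$. As in Claim~\ref{cl:no}, moves of size $O^*(\delta^5)$ put $\bv$ on the circles. By Claim~\ref{cl:rigid}, $\bv$ has a different point near each of the $\Omega(A^2)=\Omega(L^2/\log^4L)$ sites.

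\medskip
To pass from $h$ to $\dist$, we use two standard reductions. A \emph{$\beta$-membership oracle} for a convex body decides membership correctly for all points farther than $\beta$ from its boundary.

\begin{theorem}[{\cite[Section~4.3]{GLS88}; \cite[Proposition~2.8]{Liu07}, see also \cite{Gha10}}]\label{thm:mem}
Let $\mathcal C\subset\R^k$ be a convex body of radius $O(1)$ that contains a given ball of radius $r$. Given a membership oracle, the maximum over $\mathcal C$ of a unit linear functional can be approximated within $\eta$ deterministically
\begin{enumerate}
\item[(a)] in time $\poly(k,\log(1/r),\log(1/\eta))$, if the oracle accepts arbitrary rational $\beta>0$; and
\item[(b)] in time $\poly(k,1/r,1/\eta)$, using only $\beta\ge(r\eta/k)^{O(1)}$.
\end{enumerate}
\end{theorem}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:lb}}]
In Proposition~\ref{prop:red} we have $L=O(A\log^2A)$. So Lemma~\ref{lem:orient} gives the bound for $h$.

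For $\dist$, work in the affine space of block tuples of trace one, and let $\mathcal C$ be the set of PI states with $\dist\le\eps$. The maximum of $\tr(W\rho)$ over $\mathcal C$ is within $\eps$ of $h(W)$. Let $\pi$ be the state whose blocks are all the same multiple of the identity, and let $\rho_0=(1-\eps/8)\psi_{(0,0,1)}^{\otimes n}+(\eps/8)\pi$. Then $\dist(\rho_0)\le\eps/4$, and $\mathcal C$ contains a ball of radius $\eps/\poly(n)$ around $\rho_0$.

To answer a membership query, we check positivity, estimate $\dist$ within $\eps'$, and accept if the estimate is at most $\eps+\eps'$. Every point of $\mathcal C$ is accepted. An accepted point has $\dist\le\eps+2\eps'$. By convexity, it enters $\mathcal C$ after moving $O(\eps'/\eps)$ towards $\rho_0$. Theorem~\ref{thm:mem}(b) therefore approximates $h(W)$ within $2\eps$, using $\poly(n/\eps)$ time and estimates of $\dist$ of accuracy $(\eps/n)^{O(1)}$. On our instances $\log(n/\eps)=O(A\log^2A)$, which proves the bound for $\dist$.

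For NP-hardness, note that $(I\pm P)/2^n$ is separable for every Pauli string $P\ne I$. Hence $I/2^n+X$ is separable whenever $X$ is traceless and Hermitian with $\|X\|_1\le4^{-n}$. So $\Sep$ contains a known ball of radius $2^{-O(n)}$. By Theorem~\ref{thm:mem}(a), an oracle for separability computes $h(W)$ to the accuracy of Proposition~\ref{prop:red} in polynomial time.
\end{proof}

\section{Conclusions and Open Problems}\label{sec:concl}

The distance to separability of a PI qubit state can be computed in time polynomial in the number of qubits. Under ETH, the optimal dependence on the accuracy is $2^{\widetilde\Theta(\log^2(1/\eps))}$.

Several questions remain. Our hard instances have $n=\poly(\log(1/\eps))$. For $\eps=1/\poly(n)$ we obtain time $n^{O(\log\log n)}$, and we do not know whether polynomial time is possible. Our ETH bound concerns estimating the distance, and we have not proved it for the promise problem of distinguishing $\dist(\rho)=0$ from $\dist(\rho)\ge\eps$. It would also be interesting to find the right exponent for particles of higher spin, and to determine the complexity of genuine multipartite entanglement for PI states.

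\appendix
\section*{Appendix}

\section{Omitted Proofs from Section~\ref{sec:struct}}\label{app:struct}

\subsection{Proof of Lemma~\ref{lem:ref}.}
Let the configuration have $m\le n$ points, and let $\bar\psi$ be the average of the $\psi_{v_i}$. Work in a basis in which $\bar\psi=\operatorname{diag}(1-\lambda,\lambda)$ with $\lambda\le1/2$. The Bloch vector of the first basis state is within $2\delta_0$ of every $v_i$. So the lower right entries $p_i$ of the $\psi_{v_i}$ are at most $\delta_0^2$, and their average is $\lambda$.

Let $t=c/n$ for a small constant $c$, and put $\omega=(1-t)\bar\psi+tI/2=\operatorname{diag}(1-\lambda',\lambda')$. Then $\max\{\lambda,t/2\}\le\lambda'\le\delta_0^2+c$. The matrix $\bar\psi-\omega$ is diagonal, with entries at most $t$ in absolute value. Hence
\[
\Big|\sum_ia_i\Big|^2=m\,\langle\bar\psi-\omega,\bar\psi-\omega\rangle_\omega\le mt^2(2+1/\lambda')=O(c).
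\]
Next, $\tr(\psi_{v_i}\omega^{-1/2})\le(1-\lambda')^{-1/2}+p_i/\sqrt{\lambda'}$, and the average of $p_i^2/\lambda'$ is at most $\delta_0^2$. By \eqref{eq:anorm} and the triangle inequality for the quadratic mean,
\[
\sum_i|a_i|^2\le\big((1-\lambda')^{-1/2}+\delta_0\big)^2-1=O(\delta_0+c).
\]
For small $\delta_0$ and $c$, the spread around $\omega$ is at most $1/400$. Both displayed quantities are $\poly(n)$-Lipschitz functions of the reference state, on the set of states with least eigenvalue at least $t/4$. We may therefore take $\Sigma$ to be a rational grid of mesh $1/\poly(n)$ in this set.\qed

\section{Omitted Proofs from Section~\ref{sec:lb}}

\subsection{Proof of Lemma~\ref{lem:orient}.}\label{app:orient}
We start from 1-in-3-SAT with $N$ variables, each occurring $O(1)$ times. This problem is NP-hard and has no $2^{o(N)}$-time algorithm under ETH, by the sparsification lemma~\cite{IPZ01} and the standard linear-size reductions~\cite{Sch78}. After duplicating the clauses, every variable occurs at least twice.

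We use the familiar device of grouping. Divide the variables into $O(\sqrt N)$ groups of size $O(\sqrt N)$, and do the same with the clauses. The occurrences form a bipartite multigraph on the groups, of maximum degree $O(\sqrt N)$. Color its edges properly with $O(\sqrt N)$ colors, greedily. The indices of our instance are the groups, the colors, and three extra indices. Thus $A=O(\sqrt N)$.

Let $X_{cd}=1-X_{dc}$ indicate that $\{c,d\}$ is given to $c$. We first assign to each index $c$ a system of equations in the $X_{cd}$. An occurrence of color $r$ that joins the variable group $c$ to the clause group $d$ uses the pairs $\{c,r\}$ and $\{r,d\}$. No pair is used twice, since the coloring is proper. We read $X_{cr}$ as the value of the variable.
\begin{itemize}
\item Index $r$ imposes $X_{rc}+X_{rd}=1$, which makes $X_{dr}=1-X_{cr}$.
\item Index $c$ imposes that consecutive occurrences of each of its variables have equal values.
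\item Index $d$ imposes, in terms of the $X_{dr}$, that each of its clauses has exactly one true literal.
\end{itemize}
Each unused pair is given to a fixed member, by an equation at both ends. Because of the three extra indices, we can arrange that every index receives at least one unused pair. These systems have a common solution if and only if the formula is satisfiable in the 1-in-3 sense.

Each index has $O(A)$ equations. Each equation has at most three terms, coefficients $\pm1$, and a right side of absolute value at most $3$. Multiply the $k$-th equation of index $c$ by $16^k$ and add. The result is an equivalent single equation of the form \eqref{eq:orient}, with integers of size $2^{O(A)}$. Every $X_{cd}$ appears in some equation of $c$, and some right side is nonzero. Hence all the $w_{cd}$ and $t_c$ are nonzero.\qed

\subsection{Proof of Lemma~\ref{lem:aux}.}\label{app:aux}
Let $\mathcal Y$ be the space of functionals on $\cP_K$ that vanish on $\R+f\cP_A$. Moving points along the auxiliary circles changes $\nu$ by an element of $\mathcal Y$. We apply $(\ast)$ to the map that sends the vector of angles moved to $\mu$ plus this change. By duality, the hypothesis on the derivative follows from this statement:
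\begin{quote}
If $g\in\cP_K$ has tangential derivative at most $1$ in absolute value at all auxiliary points of $\bb$, then $g$ is within $O^*(1)$ of $\R+f\cP_A$ in the supremum norm.
\end{quote}

On each auxiliary circle, the derivative of $g$ is a trigonometric polynomial of degree at most $K$. It is bounded by $1$ at $2K+1$ equally spaced points, and hence by $2K+1$ everywhere. The circle $\Gamma_*=\{\ell_*=0\}$ meets every circle $\{y=y_j\}$, at points with $|x|\le1/2$. So, after subtracting a constant, $g=O^*(1)$ on all the auxiliary circles.

Using $x^2+z^2=1-y^2$, write
\[
g=\operatorname{Re}\sum_{m=0}^Kg_m(y)\,(x+iz)^m,\qquad\deg g_m\le K-m,
\]
with $g_0$ real. The circles $\{y=y_j\}$ have radius at least $1/2$. Taking Fourier coefficients on them gives $g_m(y_j)=O^*(1)$. Divide each $g_m$ by $f_0=\prod_j(y_j-y)$. The remainder interpolates $g_m$ at the $y_j$, so by Lagrange's formula it is $O^*(1)$ on $[-1,1]$. Thus $g=f_0p+r$, with $p\in\cP_{A+1}$ and $\|r\|\lesssim1$.

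On $\Gamma_*$ we now have $f_0p=O^*(1)$. This circle contains an arc of constant length on which $y\le0.45$, and there $f_0\ge20^{-B}$. So $p=O^*(1)$ on the arc. By trigonometric interpolation at $2A+3$ equally spaced points of the arc, $p=O^*(1)$ on all of $\Gamma_*$. Repeat the division with the normal of $\Gamma_*$ as the axis and the single factor $\ell_*$. This gives $p=\ell_*p_1+r_1$, with $p_1\in\cP_A$ and $\|r_1\|\lesssim1$. Therefore $g=fp_1+f_0r_1+r$, where $\|f_0r_1+r\|\lesssim1$.\qed

\end{document}
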